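\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cH{{\mathcal H}}
\newcommand\lex{{\mathrm{ex}_{<}'}}
\newcommand\ex{{\mathrm{ex}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Short proofs for Tur\'an problems in edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer proved that the order chromatic number determines the Tur\'an density of a family of edge-ordered graphs. Their proof is a reduction to the Erd\H os--Stone--Simonovits theorem. We prove their result from first principles in less than a page, by merging the vertices of a forbidden graph two at a time.

The same authors proved that the Tur\'an number of the edge-ordered four-cycle $C_4^{1243}$ is $O(n^{3/2}\log n)$, and Janzer, Janzer, Methuku and Tardos later removed the logarithm. By splitting the vertices of the host graph, we obtain the explicit bound $2n^{3/2}+n/2$, again in less than a page.
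\end{abstract}
\maketitle

\section{Introduction}

How many edges can a graph on $n$ vertices have if it contains no copy of a given graph $F$? This maximum is denoted by $\ex(n,F)$. Mantel \cite{M} and Tur\'an \cite{T} determined it for complete graphs. The Erd\H os--Stone--Simonovits theorem \cite{ESi,ESt} determines it for every $F$, up to an error of $o(n^2)$, in terms of the chromatic number $\chi(F)$. Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV} developed the corresponding theory for graphs with ordered edges. The purpose of this note is to simplify the proofs of their general theorem and of their bound for four-cycles.

All graphs here are finite and simple. A graph together with a linear order of its edges is called \emph{edge-ordered}. Such a graph $G$ \emph{contains} an edge-ordered graph $H$ if $G$ has a copy of $H$ whose edges come in the prescribed order, and it \emph{avoids} $H$ if there is no such copy. Every forbidden graph is assumed to have an edge.

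\begin{defn}
Let $\cH$ be a possibly infinite family of edge-ordered graphs. Its \emph{Tur\'an number} $\lex(n,\cH)$ is the largest number of edges in an $n$-vertex edge-ordered graph that contains no member of $\cH$.
\end{defn}

\textbf{Notation.} We omit the braces around a family with one member. The four-cycle $abcd$ with $ab<bc<da<cd$ is denoted by $C_4^{1243}$. Up to isomorphism, it is the only ordering of $C_4$ in which the smallest and the largest edge are disjoint. The \emph{density} of a graph with $n\ge2$ vertices and $m$ edges is $m/\binom n2$.

\subsection{History}

The general theorem of \cite{GMNPTV}, Theorem~2.3 there, is an edge-ordered version of the Erd\H os--Stone--Simonovits theorem. It is deduced in a few lines from the classical theorem, which carries all of the difficulty. Conversely, forbidding all orderings of a graph recovers the classical theorem, so a self-contained proof has to establish that as well.

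There are three standard ways to do so. The first goes back to Erd\H os and Stone; see \cite{Go} for a recent account. It passes to a subgraph of large minimum degree, and then builds a complete multipartite graph class by class through double counting and the pigeonhole principle, shrinking the earlier classes at each step. The second uses the regularity lemma. The third, described in \cite{K}, combines Tur\'an's theorem, supersaturation \cite{ESsup} and Erd\H os's theorem on complete partite hypergraphs \cite{E}. The last of these is proved by repeated use of convexity.

For the four-cycle, the bound $\lex(n,C_4^{1243})=O(n^{3/2}\log n)$ is Theorem~5.1 of \cite{GMNPTV}. Its proof uses logarithmic weights, a dyadic decomposition and an integral inequality. Janzer, Janzer, Methuku and Tardos \cite{JJMT} obtained the correct order $n^{3/2}$ from a theorem on families of linear orders, building on work of Pinchasi and Radoi\v ci\'c \cite{PR} and of Marcus and Tardos \cite{MT}. They first pass to an almost regular subgraph and cut each order into two halves. They then apply the dual of Dilworth's theorem, and use a further double count to estimate the contribution of those pairs of halves whose common symbols come in opposite orders.

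\subsection{Outline of the paper and main results}

In Section~\ref{sec:ess} we prove the general theorem of \cite{GMNPTV} at full strength (Theorem~\ref{thm:ess}), without quoting any extremal result. We follow the third route above, but remove the hypergraph theorem and all convexity from it. In their place we use one observation: if $F^*$ is obtained from $F$ by merging two non-adjacent vertices, then in an $F$-free graph an embedding of $F^*$ is determined by its values on the unmerged vertices.

The other ingredients of that section are classical. The averaging over small vertex sets comes from \cite{KNS,ESsup}. It is also well known that duplicating a vertex preserves the Tur\'an density; see, for example, Theorem~2.1 of Conlon and Sch\"ulke \cite{CS}. What we offer there is thus a shorter complete proof, and we do not claim the underlying principle as new.

In Section~\ref{sec:c4} we prove that $\lex(n,C_4^{1243})\le2n^{3/2}+n/2$ (Theorem~\ref{thm:c4}). Squaring sums of signs is an idea from \cite{PR,MT}, balancing the two diagonals of a four-cycle against each other is from \cite{GMNPTV}, and cutting each order just once is from \cite{JJMT}. The step that appears to be new is to use the halves to split the \emph{vertices}. After this, many of the signed sums have no cancellation at all, and the Cauchy--Schwarz inequality finishes the proof. Neither weights nor regularization are needed.

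In Section~\ref{sec:conc} the same step gives a short proof of the theorem of \cite{JJMT} on linear orders. We end with an open problem.

\section{Erd\H os--Stone--Simonovits theorem for edge-ordered graphs}\label{sec:ess}

We first recall the parameter introduced in \cite{GMNPTV}.

\begin{defn}
A graph $F$ \emph{forces} $\cH$ if every edge-ordering of $F$ contains a member of $\cH$. The \emph{order chromatic number} $\chi_<'(\cH)$ is the minimum of $\chi(F)$ over all graphs $F$ that force $\cH$. It is $\infty$ if there is no such graph.
\end{defn}

An edgeless graph forces nothing, so $\chi_<'(\cH)\ge2$.

The following lemma concerns unordered graphs. To \emph{merge} two non-adjacent vertices $u$ and $v$ means to replace them by one vertex, joined to every neighbor of $u$ and every neighbor of $v$.

\begin{lemma}\label{lem:merge}
Let $F^*$ be obtained from $F$ by merging two non-adjacent vertices, and let $f=|V(F^*)|$. For $2\le k\le n$ we have
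\[
\frac{\ex(n,F)}{\binom n2}\le\frac{\ex(k,F^*)}{\binom k2}+\frac{k^f}{n}.
\]
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ are merged into $w$, and let $G$ be an $F$-free graph on $n$ vertices. Two embeddings of $F^*$ into $G$ cannot differ at $w$ alone, since sending $u$ and $v$ to the two images of $w$ would then embed $F$. Hence there are at most $n^{f-1}$ embeddings of $F^*$ into $G$.

Let $S$ be a uniformly random set of $k$ vertices of $G$. It contains a given set of $f$ vertices with probability at most $(k/n)^f$, so $G[S]$ contains $F^*$ with probability at most $k^f/n$. The density of $G[S]$ is at most $1$ in this event, and at most $\ex(k,F^*)/\binom k2$ otherwise. The lemma follows, because the expected density of $G[S]$ equals the density of $G$.
\end{proof}

\begin{theorem}[\cite{GMNPTV}]\label{thm:ess}
For every family $\cH$ of edge-ordered graphs,
\[
\lex(n,\cH)=
\begin{cases}
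\dbinom n2&\text{if }\chi_<'(\cH)=\infty,\\[3mm]
\left(1-\dfrac1r+o(1)\right)\dfrac{n^2}2&\text{if }\chi_<'(\cH)=r+1<\infty.
\end{cases}
\]
\end{theorem}

\begin{proof}
By definition, every graph of chromatic number less than $\chi_<'(\cH)$ has an ordering that contains no member of $\cH$. In the first case we apply this to $K_n$, and we are done. In the second case we apply it to the balanced complete $r$-partite graph on $n$ vertices, which gives the lower bound.

For the upper bound, note that $\lex(n,\cH)\le\ex(n,F)$ whenever $F$ forces $\cH$, and that some such $F$ is $(r+1)$-colorable. It therefore suffices to prove that every $(r+1)$-colorable graph $F$ with an edge satisfies
\begin{equation}\label{eq:density}
\limsup_{n\to\infty}\frac{\ex(n,F)}{\binom n2}\le1-\frac1r.
\end{equation}
We use induction on $|V(F)|$.

Suppose that $|V(F)|\le r+1$. In an $F$-free graph on $n$ vertices, a maximal clique $Q$ has at most $r$ vertices. Every vertex of the graph lies outside the neighborhood of some member of $Q$, so some member of $Q$ has degree at most $n-n/r$. Deleting this vertex and repeating, we get $\ex(n,F)\le(1-\frac1r)\binom{n+1}2$, which gives \eqref{eq:density}.

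If $|V(F)|>r+1$, then two vertices have the same color in a proper $(r+1)$-coloring of $F$. Merging them gives a smaller $(r+1)$-colorable graph $F^*$, which satisfies \eqref{eq:density} by induction. Letting first $n$ and then $k$ tend to infinity in Lemma~\ref{lem:merge} proves \eqref{eq:density} for $F$.
\end{proof}

\section{4-cycles}\label{sec:c4}

Let $G$ be an edge-ordered graph. We write $d(z)$ for the degree of a vertex $z$, and $P(G)=\sum_z\binom{d(z)}2$ for the number of two-edge paths. If $z$ is a common neighbor of two distinct vertices $x$ and $y$, let $\sigma_z(x,y)$ be $1$ if $xz<yz$, and $-1$ otherwise. Put
\[
s_G(x,y)=\sum_z\sigma_z(x,y),
\]
where $z$ runs over the common neighbors of $x$ and $y$. Exchanging $x$ and $y$ only changes the sign of this sum.

\begin{lemma}\label{lem:signs}
If $G$ avoids $C_4^{1243}$, then $\sum_{\{x,y\}}s_G(x,y)^2\le P(G)$, where the sum is over unordered pairs of distinct vertices.
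\end{lemma}

\begin{proof}
Expand the squares. The terms $\sigma_z(x,y)^2$ add up to $P(G)$. Every other term belongs to a four-cycle, and the cycle $xzyt$ contributes
\[
2\sigma_z(x,y)\sigma_t(x,y)+2\sigma_x(z,t)\sigma_y(z,t)
\]
in total. This is positive only if both products equal $1$. Suppose that they do, and name the vertices so that $xz$ is the smallest edge of the cycle. The first product gives $xt<yt$, and the second gives $yz<yt$. So the largest edge is $yt$, which is disjoint from $xz$, and the cycle is a copy of $C_4^{1243}$. Hence no cycle makes a positive contribution.
\end{proof}

Applied directly to $G$, the lemma may say little, since the signs in $s_G(x,y)$ can cancel. We split the vertices to prevent this.

\begin{theorem}\label{thm:c4}
$\lex(n,C_4^{1243})\le2n^{3/2}+n/2$.
\end{theorem}

\begin{proof}
Let $G$ avoid $C_4^{1243}$ and have $n$ vertices and $m$ edges, and put $P=P(G)$. We define a graph $G'$ with three vertices $z^0,z^-,z^+$ for each vertex $z$ of $G$. For every vertex $z$ and every neighbor $x$ of $z$, we join $z^0$ to $x^-$ if $zx$ is one of the $\lfloor d(z)/2\rfloor$ smallest edges at $z$, and to $x^+$ otherwise. The edges of $G'$ are ordered like the corresponding edges of $G$, with ties broken arbitrarily.

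Erasing the superscripts maps edges of $G'$ to edges of $G$, and it is injective on the neighborhood of each vertex. It therefore maps each four-cycle to a four-cycle with the same ordering, so $G'$ avoids $C_4^{1243}$. It also maps two-edge paths to two-edge paths. A path $xzy$ of $G$ has two preimages, one with middle vertex $z^0$ and one with ends $x^0$ and $y^0$. Thus $P(G')=2P$.

If $z^0$ is a common neighbor of $x^-$ and $y^+$, then $xz<yz$ by construction. So $s_{G'}(x^-,y^+)$ is simply the number of common neighbors of $x^-$ and $y^+$. Summing over ordered pairs of distinct vertices of $G$, we get
\[
\sum_{x\ne y}s_{G'}(x^-,y^+)=\sum_z\left\lfloor\frac{d(z)}2\right\rfloor\left\lceil\frac{d(z)}2\right\rceil\ge\frac P2.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:signs}, applied to $G'$, now give
\[
\frac{P^2}4\le n^2\sum_{x\ne y}s_{G'}(x^-,y^+)^2\le n^2P(G')=2n^2P.
\]
Hence $P\le8n^2$. The average degree $d=2m/n$ of $G$ satisfies $nd(d-1)/2\le P$ by convexity. Therefore $d\le4\sqrt n+1$, which is the stated bound.
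\end{proof}

The order of magnitude is optimal, because $\ex(n,C_4)=(\frac12+o(1))n^{3/2}$; see \cite{B,ERS}.

\section{Concluding remarks}\label{sec:conc}

\subsection{An application: linear orders with restricted intersections}

The main result of \cite{JJMT} is the following theorem, with an unspecified constant. It is the source of their bounds for intersection-reverse sequences and for cutting pseudo-circles. Splitting proves it too. A second round of splitting replaces their regularization, and the only result we quote is Mantel's theorem \cite{M}: a triangle-free graph on $k$ vertices has at most $k^2/4$ edges. The resulting estimate for a single pair of orders also appears in \cite{JJMT}.

\begin{theorem}[\cite{JJMT}]
Let $A^1,\dots,A^n$ be linear orders on subsets of a set of $n$ symbols. If no two of them contain three common symbols in the same order, then $\sum_i|A^i|\le9n^{3/2}$.
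\end{theorem}

\begin{proof}
Put $m=\sum_i|A^i|$, $d=m/n$ and $P=\sum_i\binom{|A^i|}2$. We may assume that $d\ge2$. By convexity, $P\ge m(d-1)/2\ge md/4$.

Distributing the occurrences of a symbol among several new symbols preserves the hypothesis. Replace each occurrence of a symbol $a$ in $A^i$ by the \emph{low} symbol $a^-$ if it is in one of the first $\lfloor|A^i|/2\rfloor$ places, and by the \emph{high} symbol $a^+$ otherwise. Then split each low or high symbol into as few symbols of the same kind as possible, each occurring at most $\lceil d\rceil$ times. There are now at most $2n+m/d=3n$ symbols.

For distinct new symbols $a$ and $b$, let $\sigma_i(a,b)$ be $1$ if $a$ precedes $b$ in $A^i$, let it be $-1$ if $b$ precedes $a$, and let it be $0$ if either is absent. Put $s(a,b)=\sum_i\sigma_i(a,b)$. For $i<j$, let $k_{ij}$ be the number of new symbols common to $A^i$ and $A^j$. The pairs on which these two orders agree form a triangle-free graph, so
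\[
\sum_{\{a,b\}}\sigma_i(a,b)\sigma_j(a,b)\le2\cdot\frac{k_{ij}^2}4-\binom{k_{ij}}2=\frac{k_{ij}}2.
\]
Each of the $m$ occurrences shares its symbol with at most $d$ others, so $\sum_{i<j}k_{ij}\le md/2$. Expanding the squares, we obtain
\[
\sum_{\{a,b\}}s(a,b)^2\le P+\sum_{i<j}k_{ij}\le P+\frac{md}2\le3P.
\]

In every order, the low symbols precede the high ones. Hence the sum of $s(a,b)$ over all pairs with $a$ low and $b$ high is $\sum_i\lfloor|A^i|^2/4\rfloor\ge P/2$. There are at most $9n^2/4$ such pairs, so the Cauchy--Schwarz inequality gives $P^2/4\le(9n^2/4)\cdot3P$. Thus $P\le27n^2$. It follows that $d(d-1)\le54n$, and so $d\le9\sqrt n$.
\end{proof}

\subsection{Open problems}

The lower bound from $C_4$-free graphs can be improved by a constant factor. Take a $C_4$-free graph on $\lfloor n/2\rfloor$ vertices with as many edges as possible, and give its edges distinct positive labels $L(xy)$. Replace each vertex $x$ by two copies $(x,1)$ and $(x,-1)$. For each edge $xy$ and all $\varepsilon,\delta\in\{1,-1\}$, join $(x,\varepsilon)$ to $(y,\delta)$ by an edge with label $\varepsilon\delta L(xy)$. Order the new edges by their labels, breaking ties arbitrarily.

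In every four-cycle of the new graph, some two opposite vertices are copies of the same vertex. These two copies order their neighbors in opposite ways, whereas opposite vertices of $C_4^{1243}$ order their neighbors in the same way. So the new graph avoids $C_4^{1243}$, and it has $4\,\ex(\lfloor n/2\rfloor,C_4)$ edges. Together with Theorem~\ref{thm:c4}, this gives
\[
\frac1{\sqrt2}-o(1)\le\frac{\lex(n,C_4^{1243})}{n^{3/2}}\le2+o(1).
\]
Does this ratio converge, and if so, what is its limit?

\end{document}
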